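\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\BigOh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\numberwithin{equation}{section}

\begin{document}
\title[Real Julia sets and Poincar\'e functions]
{Elementary proofs for multipliers on real Julia sets and asymptotics of
Poincar\'e functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Derfel, Grabner and Vogl states that a polynomial $p$ of degree
$d\geq2$ with real Julia set satisfies $|p'|\geq d^2$ at the two extreme points
of this set and $|p'|\geq d$ at every fixed point between them, with equality
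only in the Chebyshev case. Their proof uses the asymptotics of Poincar\'e
functions, Nevanlinna's representation of positive harmonic functions, and a
rigidity theorem for Julia curves. In the present paper both inequalities and
the case of equality are obtained from Rolle's theorem and one finite partial
fraction expansion. Independently of this, we give short self-contained proofs
of the two theorems on Poincar\'e functions on which the original argument
rests.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Historical remarks}
H.~Poincar\'e \cite{Poincare} showed that a polynomial $p$ with $p(0)=0$ and
$p'(0)=\lambda$, $|\lambda|>1$, is linearised by a unique entire function $f$:
\begin{equation}\label{eq:poincare}
f(\lambda z)=p(f(z)),\qquad f(0)=0,\quad f'(0)=1.
\end{equation}
G.~Valiron \cite{Valiron} found that $f$ has order
$\rho=\log d/\log|\lambda|$, where $d=\deg p$. Information on the growth of $f$
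is therefore information on the multiplier $\lambda$. Upper bounds for
multipliers in the case of connected Julia sets can be found in
\cite{Buff,Levin,Pommerenke}; disconnected Julia sets are treated in \cite{EL}.

G.~Derfel, P.~J.~Grabner and F.~Vogl \cite{DGV} proved a chain of three
theorems. The first \cite[Theorem~2.1]{DGV} expands $f$ in angular regions in
terms of a periodic function $F$. The second \cite[Theorem~2.2]{DGV} determines
when $F$ is constant, by an appeal to D.~H.~Hamilton's theorem on Julia curves
\cite{Hamilton}. The third \cite[Theorem~4.1]{DGV}, restated in
\cite[Theorem~5.5]{DGVsurvey}, gives sharp lower bounds for multipliers on real
Julia sets. Its proof combines the other two with the Green function of the
Julia set and a growth estimate derived from Nevanlinna's formula. We refer to
this third result as the main theorem. In \cite[Remark~4.4]{DGV} the authors
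report that they had a real variable proof of the bound at the right end point,
but had found none for the remaining assertions. We give such a proof of the
whole theorem.

\subsection{Assumptions}\label{sec:assumptions}
Throughout, $p$ is a polynomial of degree $d\geq2$ with iterates $p^{(n)}$,
Julia set $\J(p)$, and basin of infinity $\F_\infty(p)$. Linear conjugacy means
conjugacy by a map $z\mapsto\alpha z+\beta$. The Chebyshev polynomial $T_d$ is
given by $T_d(\cos\theta)=\cos d\theta$.

The proof of the main theorem takes only one fact from complex dynamics:
$\J(p)$ is an infinite compact set, and $z\in\J(p)$ if and only if
$p(z)\in\J(p)$ (cf.~\cite{Milnor}). We also use that a non-zero trigonometric
polynomial of degree at most $d$ has at most $2d$ zeros in a period, counted
with multiplicity. In particular, $2d$ distinct zeros determine it up to a
constant factor.

\subsection{Interpolation and Bernstein's inequality}
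The method goes back to M.~Riesz \cite{Riesz}, who proved Bernstein's
inequality by interpolating a trigonometric polynomial $t$ at the extremal
points of a cosine. Comparison of $t$ with a shifted cosine is also the tool of
R.~J.~Duffin and A.~C.~Schaeffer \cite{DS}. We exchange the roles of the two
functions and interpolate at the extremal points of $t$, which reverses the
inequality. The necessary signs come from Laguerre's classical inequality for
functions with only real zeros. The position of the critical values that this
yields is well known (cf.~\cite[Section~2.1]{EvS} and \cite{EY}).

\subsection{Contents}
Section~\ref{sec:real} contains the complete proof of the main theorem.
Poincar\'e functions do not occur in it.

Section~\ref{sec:asymp} is a supplement on the other two theorems, which the
main theorem no longer needs. For the asymptotic expansion we keep the short
argument of \cite{DGV} and supply a missing root of unity. For the constancy of
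$F$ we replace Hamilton's theorem by a computation with Laurent series.

\section{Multipliers for real Julia sets}\label{sec:real}

\begin{theorem}\label{thm:main}
Let $p$ be a polynomial of degree $d\geq2$ with $\J(p)\subset\R$, and put
$a=\min\J(p)$, $b=\max\J(p)$. Then
\begin{gather}
|p'(\xi)|\geq d\quad\text{for every fixed point }\xi\in(a,b),
\label{eq:inner}\\
|p'(a)|\geq d^2\quad\text{and}\quad|p'(b)|\geq d^2.\label{eq:end}
\end{gather}
If equality holds in any one of these inequalities, then $p$ is linearly
conjugate to $T_d$ or to $-T_d$.
\end{theorem}

\begin{remark}\label{rem:sign}
The points $a$ and $b$ need not be fixed. The statement in \cite{DGV} lists
only $T_d$ as extremal. For even $d$ this makes no difference, since
$x\mapsto-x$ conjugates $-T_d$ to $T_d$. In general the sign is necessary: the
polynomial $-T_3(x)=3x-4x^3$ has Julia set $[-1,1]$ and multiplier $3$ at $0$,
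whereas the finite fixed points of $T_3$ have multipliers $-3,9,9$.
\end{remark}

We begin with a lemma on signs.

\begin{lemma}\label{lem:sign}
Let $p$ be a real polynomial of degree $d$ such that all roots of $p-1$ and
$p+1$ lie in $[-1,1]$, and let $t(\theta)=p(\cos\theta)$. Then $t'$ has $2d$
simple zeros $\tau_1,\ldots,\tau_{2d}$ in $[0,2\pi)$, and
\begin{equation}\label{eq:sign}
\frac{w-t(\tau_k)}{t''(\tau_k)}\geq0\qquad
\text{for all }k\text{ and all }w\in[-1,1].
\end{equation}
In particular, $|t(\tau_k)|\geq1$, and $t(\tau_k)$ and $t''(\tau_k)$ have
opposite signs.
\end{lemma}

\begin{proof}
Let $w=\pm1$. Each root $\cos\alpha$ of $p-w$ contributes the factor
$\cos\theta-\cos\alpha=-2\sin\frac{\theta-\alpha}2\sin\frac{\theta+\alpha}2$
to $t-w$. Hence $t-w$ is a constant multiple of
$\prod_{j=1}^{2d}\sin\frac{\theta-\alpha_j}2$ with real $\alpha_j$. By Rolle's
theorem $t'$ has $2d$ zeros in a period, counted with multiplicity.
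Differentiating $\log|t-w|$ twice at such a zero $\tau$ gives
\begin{equation*}
\frac{t''(\tau)}{t(\tau)-w}
=-\sum_{j=1}^{2d}\frac1{4\sin^2\frac{\tau-\alpha_j}2}<0,
\qquad\text{unless }t(\tau)=w.
\end{equation*}
At least one of $w=\pm1$ differs from $t(\tau)$, so $t''(\tau)\neq0$. Thus
\eqref{eq:sign} holds for $w=\pm1$, and by linearity for all $w$ in between.
Its left-hand side changes sign at $w=t(\tau_k)$, whence $|t(\tau_k)|\geq1$.
The last assertion is the case $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A real linear conjugation preserves derivatives at corresponding points, so we
may take $[a,b]=[-1,1]$. The polynomial $p$ is real, since it takes real values
on the infinite set $\J(p)\subset\R$. The roots of $p\pm1$ lie in $\J(p)$, so
Lemma~\ref{lem:sign} applies.

Let $c(\theta)=\cos(d\theta+\phi)$ with a real phase $\phi$, to be chosen
below. We have the partial fraction expansion
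\begin{equation}\label{eq:partial}
R(\theta):=\frac{t(\theta)-c(\theta)}{t'(\theta)}
=C-\frac12\sum_{k=1}^{2d}A_k\cot\frac{\theta-\tau_k}2,\qquad
A_k=\frac{c(\tau_k)-t(\tau_k)}{t''(\tau_k)},
\end{equation}
with a constant $C$. Indeed,
$t-c+\frac12\sum_kA_k\,t'\cot\frac{\theta-\tau_k}2$ is a trigonometric
polynomial of degree at most $d$ which vanishes at every $\tau_k$, and is
therefore a multiple of $t'$. By \eqref{eq:sign} all $A_k$ are non-negative.
Hence at every real point which is not a pole of $R$
\begin{equation}\label{eq:monotone}
R'(\theta)=\sum_{k:\,A_k>0}\frac{A_k}{4\sin^2\frac{\theta-\tau_k}2}\geq0.
\end{equation}
It remains to choose $\phi$ so that $R$ vanishes at the point of interest.

\emph{Inner fixed points.} Let $p(\xi)=\xi=\cos\theta_0$ with
$0<\theta_0<\pi$. Since $|t(\theta_0)|<1$, the lemma shows that
$t'(\theta_0)=-p'(\xi)\sin\theta_0$ is not zero. Let $\eta=\pm1$ be the sign of
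$p'(\xi)$, and take $c(\theta)=\cos(d(\theta-\theta_0)+\eta\theta_0)$. Then
$c(\theta_0)=t(\theta_0)$ and $c'(\theta_0)=-\eta d\sin\theta_0$, so that
\begin{equation*}
R(\theta_0)=0,\qquad
R'(\theta_0)=1-\frac{c'(\theta_0)}{t'(\theta_0)}=1-\frac d{|p'(\xi)|}.
\end{equation*}
Now \eqref{eq:monotone} gives \eqref{eq:inner}.

\emph{End points.} Let $\xi=\cos\theta_0$ with $\theta_0\in\{0,\pi\}$, and put
$\eta=t(\theta_0)$. Here $t'(\theta_0)=0$, so $|\eta|\geq1$ by the lemma. As
$\eta\in\J(p)$, this means $\eta=\pm1$. The lemma also gives the sign of
$t''(\theta_0)=-\xi p'(\xi)$, namely $t''(\theta_0)=-\eta|p'(\xi)|$. Take
$c(\theta)=\eta\cos d(\theta-\theta_0)$. At $\theta_0$ the function $t-c$ has
at least a double zero and $t'$ has a simple zero, so that
\begin{equation*}
R(\theta_0)=0,\qquad
R'(\theta_0)=\frac{t''(\theta_0)-c''(\theta_0)}{2t''(\theta_0)}
=\frac12\left(1-\frac{d^2}{|p'(\xi)|}\right).
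\end{equation*}
Now \eqref{eq:monotone} gives \eqref{eq:end}.

\emph{Equality.} In both cases equality means $R'(\theta_0)=0$. Then the sum in
\eqref{eq:monotone} is empty, and $R\equiv R(\theta_0)=0$. Thus
$p(\cos\theta)=\cos(d\theta+\phi)$ for all $\theta$. The left-hand side is
even, which forces $\sin\phi=0$ and $p=\pm T_d$.
\end{proof}

\begin{remark}
For $p$ as in Lemma~\ref{lem:sign}, a suitable choice of $\phi$ gives in the
same way
\begin{equation*}
\frac{|p'(x)|}{d\sqrt{1-p(x)^2}}\geq\frac1{\sqrt{1-x^2}}\qquad
\text{for }-1<x<1,\quad|p(x)|<1.
\end{equation*}
We do not claim this inequality as new. Up to the factor $\pi$ its two sides
are the equilibrium densities of $p^{(-1)}([-1,1])$ and of $[-1,1]$, and such
densities increase when the set shrinks (cf.~\cite{Totik}). This points to a
potential theoretic route to Theorem~\ref{thm:main}. That route needs the
formula for the density, the comparison principle, and strict forms of the
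latter at inner points and at end points. The finite sum \eqref{eq:monotone}
replaces all of these.
\end{remark}

\begin{example}
The polynomial $z^2+5z$, which belongs to the Sierpi\'nski gasket
(cf.~\cite{DGV}), becomes $p(x)=\frac12(5x^2-3)$ after normalisation to
$[-1,1]$. For the end point $\xi=1$ we have $c(\theta)=\cos2\theta$ and
$R(\theta)=\frac1{10}\tan\theta$. Thus $R'(0)=\frac12(1-\frac45)$, in agreement
with $p'(1)=5$.
\end{example}

\section{Poincar\'e functions in the basin of infinity}\label{sec:asymp}
In this section $p(z)=z^d+\cdots+\lambda z$ with $\lambda>1$; the other
coefficients may be complex. Let $f$ be the solution of \eqref{eq:poincare},
let $\rho=\log_\lambda d$, and write
$W_{\alpha,\beta}=\{z\neq0\mid\alpha<\arg z<\beta\}$ for
$0<\beta-\alpha\leq2\pi$.

We recall the classical construction of the B\"ottcher function
(cf.~\cite{Milnor}). For large $|z|$ we have $|p(z)|\geq2|z|$ and
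$p(z)=z^de^{q(z)}$, where $q(z)=\BigOh(1/z)$ is holomorphic. Hence
\begin{equation*}
g(z)=z\exp\Bigl(\sum_{n=0}^\infty d^{-n-1}q(p^{(n)}(z))\Bigr)=z+\BigOh(1)
\end{equation*}
is holomorphic for large $|z|$ and satisfies $g(p(z))=g(z)^d$. Its inverse near
$\infty$ satisfies
\begin{equation}\label{eq:psi}
\psi(u)=u+\sum_{n=0}^\infty c_nu^{-n},\qquad\psi(u^d)=p(\psi(u)).
\end{equation}
Comparing coefficients determines the $c_n$ recursively from those of $p$.

\subsection{The asymptotic expansion}

\begin{theorem}\label{thm:asymp}
Assume that $W_{\alpha,\beta}\subset\F_\infty(p)$. Then there are a number
$\omega$ with $\omega^{d-1}=1$ and a function $F$ of period $1$, holomorphic in
the strip $\alpha/\log\lambda<\Im s<\beta/\log\lambda$, with the following
properties. The function $\Phi(z)=z^\rho F(\log_\lambda z)$ has positive real
part in $W_{\alpha,\beta}$, and for every $\eps>0$
\begin{equation}\label{eq:asymp}
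f(z)=\psi\bigl(\omega e^{\Phi(z)}\bigr)
=\omega e^{\Phi(z)}+\sum_{n=0}^\infty c_n\omega^{-n}e^{-n\Phi(z)}
\end{equation}
for all sufficiently large $z\in W_{\alpha+\eps,\beta-\eps}$.
\end{theorem}

\begin{proof}
Let $S=W_{\alpha+\eps,\beta-\eps}$. Since $f(z)\sim z$ at $0$, for small
$\delta>0$ the set $\{z\in\overline S\mid\delta\leq|z|\leq\lambda\delta\}$ is
mapped by $f$ onto a compact subset of $W_{\alpha,\beta}$. There the iterates
of $p$ tend to $\infty$ uniformly. From $f(\lambda^nz)=p^{(n)}(f(z))$ we get
$f(z)\to\infty$ as $z\to\infty$ in $S$.

For large $r$ the function $g\circ f$ is therefore defined and of modulus
greater than $1$ on the simply connected set $S\cap\{|z|>r\}$. Let $\ell$ be a
holomorphic logarithm of it. Since $g(f(\lambda z))=g(f(z))^d$, there is an
integer $k$ with $\ell(\lambda z)=d\,\ell(z)+2\pi ik$. Put
\begin{equation*}
\Phi=\ell+\frac{2\pi ik}{d-1},\qquad\omega=e^{-2\pi ik/(d-1)}.
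\end{equation*}
Then $g\circ f=\omega e^\Phi$, which gives \eqref{eq:asymp}, and
\begin{equation}\label{eq:homog}
\Phi(\lambda z)=d\,\Phi(z).
\end{equation}
This relation continues $\Phi$ to all of $S$, with $\Re\Phi>0$. The functions
$\Phi$ obtained for two values of $\eps$ differ by a constant, which is zero by
\eqref{eq:homog}. So $\omega$ does not depend on $\eps$, and $\Phi$ is
holomorphic in $W_{\alpha,\beta}$. Finally, $F(s)=d^{-s}\Phi(\lambda^s)$ has
period $1$ by \eqref{eq:homog}.
\end{proof}

\begin{remark}
In \cite[Theorem~2.1]{DGV} the expansion is stated with $\omega=1$. This is
automatic for $d=2$. It also holds if $p$ is real and $\alpha<0<\beta$: a zero
$x>0$ of $f$ would produce the zeros $\lambda^nx$, so $f>0$ on the positive
axis, and $\ell$ can be taken real there. In general $\omega$ is needed. For
$p(z)=(z-1)^3+1$ and the left half-plane we have $f(z)=1-e^{-z}$ and
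$g(z)=z-1$, which forces $\Phi(z)=-z$ and $\omega=-1$.

The number $\eps$ makes the words ``large enough'' in \cite{DGV} precise. The
argument there also requires $|f(z)|$ to be large, and this can fail near the
boundary rays, which may carry zeros of $f$.
\end{remark}

\subsection{Constancy of the periodic function}

\begin{theorem}\label{thm:constant}
The function $F$ in Theorem~\ref{thm:asymp} is constant if and only if $p$ is
linearly conjugate to $z^d$, $T_d$, or $-T_d$.
\end{theorem}

\begin{remark}
This is \cite[Theorem~2.2]{DGV}, with the sign added as in
Remark~\ref{rem:sign}. Our proof reduces it to a periodic function with a
multiplication theorem. Such functions were classified by J.~F.~Ritt
\cite{Ritt}, whose result is used in a similar spirit in \cite{EvS}. The case
needed here is proved directly.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Let $F$ be constant. Then $w=\Phi(z)=Cz^\rho$ maps $W_{\alpha,\beta}$ onto a
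sector in the right half-plane, with inverse $z=\kappa w^m$, where $m=1/\rho$
and $\kappa\neq0$. The function $P(w)=f(\kappa w^m)$ is holomorphic in
$\C\setminus(-\infty,0]$. By \eqref{eq:asymp} and the identity theorem,
$P(w)=\psi(\omega e^w)$ whenever $\Re w$ is large. Therefore
\begin{equation*}
P(w+2\pi i)=P(w)\qquad\text{for }\Re w>0.
\end{equation*}
The left-hand side is holomorphic at $w=0$, while the right-hand side is
asymptotic to $\kappa w^m$. So $m$ is an integer, and $P$ is entire with period
$2\pi i$. It follows that $\psi$ continues to $\C\setminus\{0\}$, where
\eqref{eq:psi} remains valid.

For a large constant $K$ the function $v=\log(K(1+|\psi|))$ satisfies
$v(u^d)\leq d\,v(u)$ by \eqref{eq:psi}. Iterating this from the annulus
$2^{-d}\leq|u|\leq2^{-1}$ gives $v(u)=\BigOh(\log(1/|u|))$ as $u\to0$. Hence
$\psi$ has at most a pole at $0$, and its Laurent series is finite. If there is
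no pole, then $\psi$ is linear and conjugates $u^d$ to $p$.

Suppose there is a pole of order $k\geq1$. Near $0$ the function
$h=g\circ\psi$ satisfies
\begin{equation*}
h(u)=c_ku^{-k}(1+\BigOh(u)),\qquad h(u^d)=h(u)^d.
\end{equation*}
Thus $c_k^{d-1}=1$. Moreover $h(u)=c_ku^{-k}$ exactly, because a first
non-constant term $\gamma u^j$ in the bracket would contribute $d\gamma u^j$ on
the right of the functional equation and no term of that order on the left. We
obtain the identity of rational functions $\psi(u)=\psi(c_ku^{-k})$, and
comparing degrees gives $k=1$. Choose $\sigma$ with $\sigma^2=c_1$. Then
$\psi(\sigma u)=c_0+\sigma(u+u^{-1})$ and $\sigma^{d-1}=\pm1$, so
\eqref{eq:psi} becomes
\begin{equation*}
p(c_0+2\sigma x)=c_0\pm2\sigma T_d(x),\qquad x=\tfrac12(u+u^{-1}).
\end{equation*}

Conversely, let $p=L\circ Q\circ L^{(-1)}$ with $L$ linear and $Q$ one of the
three listed polynomials. The fixed point $\zeta=L^{(-1)}(0)$ of $Q$ has
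multiplier $\lambda>1$. If $Q(z)=z^d$, then $\lambda=d$ and
$f(z)=L(\zeta e^{\kappa z})$ for some $\kappa\neq0$. If $Q=\pm T_d$, write
$\zeta=\cos\theta_0$. Then $Q(\cos(\theta_0+x))=\cos(\theta_0\pm dx)$, and since
$\lambda>0$ we may take the upper sign. Hence either $\sin\theta_0\neq0$,
$\lambda=d$ and $f(z)=L(\cos(\theta_0+\kappa z))$, or $\sin\theta_0=0$,
$\lambda=d^2$ and $f(z)=L(\zeta\cos\sqrt{\kappa z})$. By \eqref{eq:asymp} and
\eqref{eq:homog} we have
\begin{equation*}
0<\Re\Phi(z)=\lim_{n\to\infty}d^{-n}\log|f(\lambda^nz)|
\qquad\text{for }z\in W_{\alpha,\beta}.
\end{equation*}
In the three cases this limit is $\Re(\kappa z)$, $|\Im(\kappa z)|$, and
$|\Im\sqrt{\kappa z}|$, respectively. As it has no zero in the connected set
$W_{\alpha,\beta}$, it equals $\Re(Cz^\rho)$ there for a constant $C$. So
$\Phi(z)-Cz^\rho$ is constant, and it vanishes by \eqref{eq:homog}.
\end{proof}

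\end{document}
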